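# A short proof of Karagulyan's BMO estimate for bounded oscillation operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagulyan bounded the local oscillation of a supremum of bounded oscillation operators by the mean oscillations of the input. We prove his theorem in full, with explicit constants, in three short steps from the definitions. The point is that the indicators of large balls converge to the constant 1 in the seminorm that already appears in the localization hypothesis. We also give a direct proof of the John–Strömberg theorem that turns the estimate into boundedness on BMO. No result about ball-bases is quoted.

## 1. The theorem

Let $(X,\mu)$ be a measure space with outer measure $\mu^*$, and fix $1\le r<\infty$. Scalars are real and $\log=\log_2$. A *doubling ball-basis* is a family of measurable sets, called balls, with the following properties for some $K\ge1$ and $\eta>2$.

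- **(B1)** Every ball has finite positive measure.
- **(B2)** Any two points lie in a common ball.
- **(B3)** For every measurable $E$ and $\varepsilon>0$, some countable union $U$ of balls satisfies $\mu(E\triangle U)<\varepsilon$.
- **(B4)** Every ball $B$ has a *hull*: a ball $B^*$ with $\mu(B^*)\le K\mu(B)$ that contains every ball $A$ with $A\cap B\ne\varnothing$ and $\mu(A)\le2\mu(B)$.
- **(B5)** Every ball $B$ with $B^*\ne X$ has a *double*: a ball $B'\supset B$ with $2\mu(B)\le\mu(B')\le\eta\mu(B)$.

Let $f_A$ be the mean of $f$ over $A$, and let $\langle f\rangle_A=\big(\mu(A)^{-1}\int_A|f|^r\big)^{1/r}$. With suprema taken over balls $A$, put
$$
\langle f\rangle^*_{\#,B}=\sup_{A\supset B}\langle f-f_A\rangle_A,
\qquad
N_B(f)=\sup_{A\supset B}\frac{\langle f\rangle_A}{\log\big(1+\mu(A)/\mu(B)\big)}.
$$
For a function $u$ and $0<\beta<1$, put
$$
\operatorname{osc}_E u=\sup_{x,y\in E}|u(x)-u(y)|,
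\qquad
\operatorname{OSC}_{B,\beta}u=\inf_{E\subset B,\ \mu(E)>\beta\mu(B)}\operatorname{osc}_E u .
$$

Let $\{T_\alpha\}$ be a family of linear operators on $L^r(X)$, and let $T$ be one of
$$
T^+f=\sup_\alpha T_\alpha f,\qquad T^-f=\inf_\alpha T_\alpha f,\qquad T^*f=\sup_\alpha|T_\alpha f|.
$$
Assume that there are finite constants $L,W$ such that the following hold for all $\alpha$, all balls $B$ and all $h\in L^r(X)$.

- **(L) Localization:** $\operatorname{osc}_B T_\alpha(h\mathbf 1_{X\setminus B^*})\le L\,N_B(h)$.
- **(V) Vanishing:** for every $\varepsilon>0$ there is a ball $G\supset B$, which may depend on $\alpha$, with $\operatorname{osc}_B T_\alpha\mathbf 1_G\le\varepsilon$.
- **(W) Weak type:** $\mu^*\{|Th|>t\}\le (W\|h\|_r/t)^r$ for all $t>0$.

**Theorem 1.** *Let $\kappa=(K\eta)^{1/r}$. For every $f\in L^r(X)$, every ball $B$ and every $0<\beta<1$,*
$$
\operatorname{OSC}_{B,\beta}(Tf)\le \kappa\left(4\Big(\frac{2K}{1-\beta}\Big)^{1/r}W+3L\right)\langle f\rangle^*_{\#,B}.
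$$

This is the main theorem of Karagulyan [K1, Theorem 1.1], with explicit constants. Condition (L) is his $\mathrm{BO}_\omega$ condition for $\omega(t)=1/\log(1+t)$. (The ratio of measures is misprinted in the definition in [K1]. We use the form in his proof and in [K2].) Condition (V) follows at once from his hypothesis of uniform vanishing.

**Null sets.** The theorem and its proof hold under either of two conventions.

1. All oscillations and suprema are pointwise. The family is arbitrary, and $Tf$ need not be measurable.
2. Everything is taken modulo null sets. Oscillations are essential, and suprema over $\alpha$ are lattice suprema, which are the usual ones for countable families.

For uncountable families the conventions cannot be mixed, because the statement then becomes false (Remark 2).

## 2. Previous results and what is new

Boundedness of singular integrals from $L^\infty$ to BMO is due to Peetre [P], Spanne [Sp] and Stein [St]. Peetre also treated convolution operators on BMO. Karagulyan introduced ball-bases and bounded oscillation operators in [K4]. He proved an oscillation estimate without cancellation in [K3, Proposition 5.1]. A vector-valued form of the case $T=T^*$ of Theorem 1 appears in [K2, Theorem 1.3], and all three cases appear in [K1]. Lerner [Le] and Li [Li] have recently proved related mean oscillation bounds by sparse domination, but these concern Calderón–Zygmund operators. I know of no proof of Theorem 1 simpler than the one in [K1, §4], so I compare with that one.

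The proof in [K1] uses an exhaustion of $X$ by balls and two lemmas on means (Lemmas 3.2, 4.1 and 4.2 there). It then fixes one large ball $G$ for the whole family and splits $f$ into four pieces, three of which depend on $G$.

The proof below keeps two classical ideas that are also used there: telescoping means along growing balls, as in [FS], and applying the operator bound to $(f-f_B)\mathbf 1_{B^*}$. The new ingredient is the observation that $N_B(1-\mathbf 1_G)\to0$ as $G$ grows. It allows us to subtract a constant from $f$ inside (L), one operator at a time. This gives the following simplifications.

| | Proof in [K1] | Proof below |
|---|---|---|
| Geometry | exhaustion of $X$, using (B2), with separate cases for finite and infinite measure | repeated doubling of $B$; no exhaustion and no (B2) |
| Splitting of $f$ | four pieces | two pieces, determined by $f$ and $B$ |
| Tail of $f$ | separate estimate, using decay of averages and (L) at a second ball | no tail term |
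| Vanishing | used uniformly in $\alpha$ | used for each $\alpha$ separately |
| Supremum over $\alpha$ | reduction to $T^+$, then a near-extremal $\alpha$ for each pair of points | one pointwise inequality for all three operators |

The proof also repairs a small gap. The bound $|T_\alpha h|\le|T^+h|$ used in [K1] can fail, and Step 3 replaces it.

## 3. Proof of Theorem 1

Fix $f$ and $B$. Write
$$
M=\langle f\rangle^*_{\#,B},\qquad N=N_B,\qquad \ell(A)=\log\big(1+\mu(A)/\mu(B)\big).
$$
Then $M<\infty$, $N$ is a seminorm, and $\ell(A)\ge1$ for $A\supset B$. Split $f=g+b$, where
$$
b=(f-f_B)\mathbf 1_{B^*}.
$$

**Step 1. Two estimates for $N$.** Put $Q_0=B$. Let $Q_{k+1}$ be a double of $Q_k$ if $Q_k^*\ne X$, and let $Q_{k+1}=Q_k$ otherwise. For a ball $A\supset B$,
$$
A\not\subset Q_k^*\quad\Longrightarrow\quad \mu(A)>2\mu(Q_k)\ge2^{k+1}\mu(B)\quad\Longrightarrow\quad\ell(A)>k+1. \tag{1}
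$$
The first inequality is (B4). The second holds because $Q_k^*\ne X$, so all earlier steps were doublings. It is immediate from (1) that, for $n\ge1$,
$$
N(1-\mathbf 1_G)\le 1/n\qquad\text{for every ball } G\supset Q_n^*. \tag{2}
$$

Given a ball $A\supset B$, take the least $k$ with $A\subset Q_k^*$, which exists by (1). Then $k\le\ell(A)$ and $\mu(Q_k)\le\eta\mu(A)$. This is trivial for $k=0$, and otherwise follows from (1) applied to $k-1$. Hence
$$
\langle f-f_B\rangle_A\le\langle f-f_{Q_k^*}\rangle_A+|f_{Q_k^*}-f_{Q_k}|+\sum_{j<k}|f_{Q_{j+1}}-f_{Q_j}|\le(k+2)\kappa M. \tag{3}
$$
Indeed, each term involves balls $B\subset P\subset P'$ with $\mu(P')\le K\eta\,\mu(P)$, and for these $|f_P-f_{P'}|\le\langle f-f_{P'}\rangle_P\le\kappa M$. Since $k+2\le3\ell(A)$, we obtain
$$
N(f-f_B)\le3\kappa M. \tag{4}
$$

**Step 2. Each $T_\alpha g$ is nearly constant on $B$.** Fix $\alpha$ and an integer $n\ge\ell(B^*)$, so that $B^*\subset Q_n^*$ by (1). By (V), applied to $Q_n^*$, there is a ball $G\supset Q_n^*$ with $\operatorname{osc}_BT_\alpha\mathbf 1_G\le1/n$. Since $g=f_B$ on $B^*$ and $g=f$ elsewhere,
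$$
g=f_B\mathbf 1_G+(f-f_B\mathbf 1_G)\mathbf 1_{X\setminus B^*}.
$$
By (L), (2) and (4),
$$
\operatorname{osc}_BT_\alpha g\le\frac{|f_B|}n+L\,N(f-f_B\mathbf 1_G)\le\frac{|f_B|}n+L\Big(3\kappa M+\frac{|f_B|}n\Big).
$$
Let $n\to\infty$. Then $\operatorname{osc}_BT_\alpha g\le3\kappa LM$, so there is a number $a_\alpha$ with $|T_\alpha g-a_\alpha|\le\frac32\kappa LM$ on $B$. Therefore
$$
|T_\alpha f-a_\alpha|\le T^*b+\tfrac32\kappa LM\qquad\text{on }B. \tag{5}
$$

**Step 3. The weak type bound.** For each of the three choices of $T$, linearity gives $T^*h\le\max(|Th|,|T(-h)|)$. So (W) implies
$$
\mu^*\{T^*h>t\}\le2(W\|h\|_r/t)^r. \tag{6}
$$
In particular $T^*f$ and $T^*b$ are finite almost everywhere, so the numbers $a_\alpha$ are bounded, by (5).

Let $a$ be $\sup a_\alpha$, $\inf a_\alpha$ or $\sup|a_\alpha|$, according to the choice of $T$. Each of these operations is 1-Lipschitz in the supremum norm, so (5) gives
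$$
|Tf-a|\le T^*b+\tfrac32\kappa LM\qquad\text{on }B. \tag{7}
$$

By (3) with $A=B^*$ and $k=0$, we have $\|b\|_r\le2\kappa M(K\mu(B))^{1/r}$. Take any
$$
t>t_0:=2\kappa MW\Big(\frac{2K}{1-\beta}\Big)^{1/r}.
$$
By (6), the set $\{T^*b>t\}$ lies in a measurable set $F$ with $\mu(F)<(1-\beta)\mu(B)$. Thus $\mu(B\setminus F)>\beta\mu(B)$, and (7) gives
$$
\operatorname{osc}_{B\setminus F}Tf\le2t+3\kappa LM .
$$
Letting $t\downarrow t_0$ proves the theorem. ∎

## 4. Boundedness on BMO

The proof of Theorem 1 is complete. To deduce boundedness on BMO one needs the theorem of John [J] and Strömberg [Sr] for ball-bases. It is proved in [K1, Theorem 1.3] under an additional regularity condition on the basis. For measurable functions, a version without regularity is in [K3, Theorem 1.2 and Corollary 4.3]. Both proofs use a density theorem, a stopping argument and a covering lemma.

We follow the scheme of [JN] and [K3], with two shortcuts. We enlarge the exceptional set to a union of balls, which makes the density theorem unnecessary. A single Vitali-type selection then does both the stopping and the covering. Regularity is not used.

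**Theorem 2.** *Let $\delta=1/(4K^2\eta)$. Suppose that $u$, not necessarily measurable, satisfies $\operatorname{OSC}_{B,1-\delta}u<\lambda<\infty$ for all balls $B$. Then there are numbers $c_B$ such that, for all balls $B$ and integers $n\ge0$,*
$$
\mu^*\{x\in B:|u(x)-c_B|>4n\lambda\}\le2^{-n}\mu(B). \tag{8}
$$

*Proof.* Partition each ball $A$ into measurable sets $E_A$ and $F_A$ so that $\mu(F_A)\le\delta\mu(A)$ and $|u-m_A|\le\lambda$ on $E_A$ for some number $m_A$. If $E_A$ meets $E_{A'}$, then $|m_A-m_{A'}|\le2\lambda$. Put $c_B=m_{B^*}$.

It suffices to find, for each ball $B$, countably many balls $B_j$ such that

- (a) $\sum_j\mu(B_j)\le\mu(B)/2$;
- (b) $|u-c_B|\le\lambda$ almost everywhere on $B\setminus\bigcup_jB_j$;
- (c) $|c_{B_j}-c_B|\le4\lambda$ for all $j$.

Indeed, by (b) and (c), the set in (8) for $B$ and $n+1$ is covered, up to a null set, by the corresponding sets for $B_j$ and $n$. So (8) follows from (a) by induction on $n$.

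Apply (B3) to $F_{B^*}$ with $\varepsilon=2^{-i}\delta K\mu(B)$ for $i=1,2,\dots$, and take the union of the resulting sets. This gives a countable union $U$ of balls with
$$
\mu(F_{B^*}\setminus U)=0,\qquad\mu(U)\le2\delta K\mu(B).
$$
Call a ball $G$ *heavy* if $\mu(G\cap U)>\mu(G)/2$. Heavy balls have measure at most $2\mu(U)$.

Choose $G_1,G_2,\dots$ as follows. The *candidates* at stage $j$ are the heavy balls that meet $B\setminus\bigcup_{i<j}G_i^*$. Stop if there are none. Otherwise choose a candidate $G_j$ whose measure exceeds half the supremum of the measures of the candidates. Put $B_j=G_j^*$.

*Proof of (a).* If $i<j$, then $G_j$ was a candidate at stage $i$, so $\mu(G_j)\le2\mu(G_i)$. Since $G_j\not\subset G_i^*$, (B4) shows that $G_i$ and $G_j$ are disjoint. Hence
$$
\sum_j\mu(G_j)\le2\mu(U)\le\frac{\mu(B)}{K\eta}, \tag{9}
$$
and (a) follows.

*Proof of (b).* Suppose that $x\in B\cap U$ lies in no $B_j$. A ball $A$ with $x\in A\subset U$ is then a candidate at every stage. So the selection never stops and $\mu(G_j)>\mu(A)/2$ for all $j$, contradicting (9). Thus the $B_j$ cover $B\cap U$. Almost every other point of $B$ lies in $E_{B^*}$.

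*Proof of (c).* By (a), $G_j^*\ne X$, so $G_j$ has a double $H$. This ball meets $B\setminus\bigcup_{i<j}G_i^*$ but is too large to be a candidate at stage $j$. Hence it is not heavy. Also $\mu(H)\le\mu(B)$ by (9), so $H\subset B^*$. Therefore
$$
\mu(H\cap E_{B^*})\ge\mu(H\setminus U)\ge\mu(H)/2>\mu(F_H),
$$
and $E_H$ meets $E_{B^*}$. Next, $G_j\subset H\cap B_j^*$ and
$$
\mu(F_H)+\mu(F_{B_j^*})\le\delta(\eta+K^2)\mu(G_j)<\mu(G_j),
$$
so $E_H$ also meets $E_{B_j^*}$. Both $c_B$ and $c_{B_j}$ are thus within $2\lambda$ of $m_H$. ∎

Put $\|u\|_{\mathrm{BMO}}=\sup_B\langle u-u_B\rangle_B$. We now recover [K1, Theorem 1.3 and Corollary 1.1].

**Corollary 3.** *For measurable $u$,*
$$
\|u\|_{\mathrm{BMO}}\sim\sup_B\operatorname{OSC}_{B,1-\delta}u .
$$
*Under (L), (V) and (W), every $f\in L^r\cap\mathrm{BMO}$ satisfies*
$$
\|Tf\|_{\mathrm{BMO}}\lesssim(W+L)\|f\|_{\mathrm{BMO}}.
$$
*The implied constants depend only on $K,\eta,r$.*

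*Proof.* Let $\lambda>\sup_B\operatorname{OSC}_{B,1-\delta}u$. By (8),
$$
\langle u-c_B\rangle_B^r\le(4\lambda)^r\sum_{n\ge0}(n+1)^r2^{-n},
$$
and $\langle u-u_B\rangle_B\le2\langle u-c_B\rangle_B$. Conversely, Chebyshev's inequality gives $\operatorname{OSC}_{B,1-\delta}u\le2\delta^{-1/r}\|u\|_{\mathrm{BMO}}$. For the second assertion, take $u=Tf$ and apply Theorem 1 with $\beta=1-\delta$. ∎

If $Tf$ is not measurable, the same argument bounds $\sup_B\inf_c\langle Tf-c\rangle_B$, with integrals defined through $\mu^*$ as in [K1].

## 5. Two remarks on the hypotheses

**Remark 1. Uniform vanishing is automatic.** In the notation of Section 3, let $n\ge\ell(B^*)$, and let $G,G'$ be balls containing $Q_n^*$. The function $\mathbf 1_{G'}-\mathbf 1_G$ vanishes on $Q_n^*\supset B^*$ and has modulus at most 1. So $N(\mathbf 1_{G'}-\mathbf 1_G)\le1/n$ by (1). Choose $G$ by (V), apply (L), and let $\varepsilon\to0$. This gives
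$$
\operatorname{osc}_BT_\alpha\mathbf 1_{G'}\le L/n\qquad\text{for all }\alpha\text{ and all balls }G'\supset Q_n^*.
$$
Thus the uniformity assumed in [K1] follows from (L) and (V).

**Remark 2. The two conventions cannot be mixed.** Take $X=[0,1)$ with the dyadic intervals, and let $T_\alpha f=\mathbf 1_{\{\alpha\}}\int_0^1f$ for $0\le\alpha<1/2$. Each $T_\alpha f$ vanishes almost everywhere, so (L) and uniform vanishing hold for essential oscillations. The pointwise supremum is $T^*f=\mathbf 1_{[0,1/2)}\big|\int_0^1f\big|$, which satisfies (W). For $f=1$, however, $\operatorname{OSC}_{X,1/2}(T^*f)=1$ while $\langle f\rangle^*_{\#,X}=0$.
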